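\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\CC{{\mathcal C}}
\def\LL{{\mathcal L}}
\def\DD{{\mathcal D}}
\def\PP{{\mathcal P}}
\def\gg{{\mathfrak g}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Aut{\operatorname{Aut}}
\def\ad{\operatorname{ad}}

\begin{document}

\title[Wong-Rosay theorem at points of finite type]
{Wong-Rosay theorem at points of finite type in almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Wong-Rosay theorem in four dimensional almost complex manifolds to pseudoconvex points of arbitrary finite type, for sequences of diffeomorphisms as well as for automorphisms. We deduce the Bedford-Pinchuk theorem in this setting.
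\end{abstract}

\maketitle

\section*{Introduction}

By the theorem of Wong and Rosay \cite{Wo,Ro}, an automorphism orbit can accumulate at a strictly pseudoconvex boundary point only if the domain is a ball. Gaussier and Sukhov \cite{GS1} proved this in almost complex manifolds of real dimension four, as a compactness theorem for diffeomorphisms whose direct image structures converge in $\CC^2$. Strictly pseudoconvex points in higher dimension were treated in \cite{GS2,Lee,BGL}. In complex dimension two the integrable theory covers all pseudoconvex points of finite type \cite{BP1,BP2,BC,Be,SV}. The closest almost complex result is due to Bertrand \cite{B1}. He obtains a polynomial model when the type is at most four and the defining function is plurisubharmonic, and he presents the divergence of the rescaled structures as an obstacle for higher types. For those types, even the infinite Kobayashi distance to the boundary is proved in \cite{B2} only under further conditions on the defining function.

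In this paper we treat every finite type, with no plurisubharmonic defining function. We use Pinchuk's scaling method \cite{Pi}, with two additions. First, at each center of dilation we straighten a formal $J$-holomorphic curve by a nonholomorphic shear; this makes the rescaled structures converge. Second, we build plurisubharmonic barriers by transplanting a weight from the limit models to all points and all scales. This construction draws on Catlin's weights \cite{Ca2} and on the Diederich-Forn{\ae}ss exponent \cite{DF}. The passage from barriers to the Kobayashi metric is Sibony's \cite{Sib}.

\section{Statement of the results}

Manifolds and almost complex structures are smooth, and $J_{st}$ is the standard structure of $\C^2$. A {\sl biholomorphism} is a diffeomorphism whose differential intertwines the structures. A {\sl $J$-disc} is a $J$-holomorphic map defined on the unit disc $\Delta$. Let $r$ be a $\CC^k$ function with $r(p)=0$ and $dr(p)\neq0$. The domain $\{r<0\}$ is of {\sl type at most $k$} at $p$ if no $J$-disc $u$ satisfies $u(0)=p$, $du(0)\ne0$ and $r\circ u=o(|\zeta|^k)$.

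A real polynomial on $\C$ is {\sl without harmonic terms} if it is a combination of the monomials $z^j\bar z^l$ with $j,l\ge1$. Its norm is the largest modulus of its coefficients. Let $\PP_k$ be the compact set of subharmonic polynomials without harmonic terms, of degree at most $k$ and of norm one. We put
$$
\rho_P(z,w)=\Re w+P(z),\qquad \Omega_P=\{\rho_P<0\}\subset(\C^2,J_{st}).
$$

Fix an integer $k\geq2$. Our data are:

\noindent$\bullet$ a connected almost complex manifold $(X,I)$ of real dimension four;

\noindent$\bullet$ a point $p$ of a four dimensional almost complex manifold $(M,J)$, a relatively compact neighborhood $U$ of $p$, and $r\in\CC^k(\bar U)$ with $r(p)=0$ and $dr\ne0$, such that $\{r<0\}$ is of type at most $k$ at $p$;

\noindent$\bullet$ functions $r_\nu$ converging to $r$ in $\CC^k(\bar U)$, and diffeomorphisms $f^\nu$ from $X$ onto domains $G^\nu\subset M$ with $G^\nu\cap U=\{r_\nu<0\}$;

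\noindent$\bullet$ smooth extensions to $\bar U$ of the structures $J_\nu=f^\nu_*I$, such that $G^\nu$ is $J_\nu$-pseudoconvex along $\partial G^\nu\cap U$.

\begin{theorem}\label{T1}
Suppose that $J_\nu\to J$ in $\CC^{k-1}(\bar U)$ and that $f^\nu(x^0)\to p$ for some $x^0\in X$. Then $(X,I)$ is biholomorphic to $\Omega_P$ for some $P\in\PP_k$. In particular $I$ is integrable. Conversely, every $\Omega_P$ with $P\in\PP_k$ occurs in this way.
\end{theorem}

If $r$ is strictly $J$-plurisubharmonic we may take $k=2$. The pseudoconvexity of $G^\nu$ near $p$ is then automatic for large $\nu$, and $\Omega_P$ is biholomorphic to the ball. So Theorem~\ref{T1} contains the main theorem of \cite{GS1}, with $\CC^1$ instead of $\CC^2$ convergence of the structures. This cannot be lowered to $\CC^\alpha$ for any $\alpha<1$ (Example~1).

For automorphisms the model can be determined further.

\begin{theorem}\label{T2}
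Let $D$ be a domain in a four dimensional almost complex manifold $(M,J)$. Suppose that $\partial D$ is smooth and $J$-pseudoconvex near a point $p$ of finite type, and that an orbit of $\Aut(D,J)$ accumulates at $p$. Then $(D,J)$ is biholomorphic to $\Omega_H$, where $H$ is a nonzero homogeneous subharmonic polynomial without harmonic terms.
\end{theorem}

\begin{theorem}\label{T3}
Let $D$ be a smoothly bounded, relatively compact, $J$-pseudoconvex domain of finite type in a four dimensional almost complex manifold $(M,J)$.

$(i)$ If an orbit of $\Aut(D,J)$ accumulates on $\partial D$, then $(D,J)$ is biholomorphic to $E_m=\{|z|^{2m}+|w|^2<1\}$ for some integer $m\ge1$.

$(ii)$ If $(D,J)$ is biholomorphic to no $E_m$ and every $J$-holomorphic map $\C\to D$ is constant, then $\Aut(D,J)$ is compact.
\end{theorem}

The condition on entire curves holds when $D$ has a strictly plurisubharmonic defining function, as in \cite{GS1}. It cannot be omitted, even for a strictly pseudoconvex boundary (Example~3).

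We also obtain Catlin's estimates \cite{Ca2} for the Kobayashi-Royden pseudometric.

\begin{theorem}\label{T4}
Let $D$ be a domain in a four dimensional almost complex manifold, with a $\CC^k$ defining function $r$ near $p\in\partial D$. Suppose that $D$ is $J$-pseudoconvex near $p$ and of type at most $k$ at $p$. There is $C>0$ such that, for $x\in D$ close to $p$ and $v\in T_xM$,
$$
C^{-1}K_{(D,J)}(x,v)\le \frac{|v|}{\tau(x)}+\frac{|dr(v)|+|dr(Jv)|}{|r(x)|}\le C K_{(D,J)}(x,v).
$$
The radius $\tau(x)$ is defined in the proof of Lemma~\ref{scal} and satisfies $C^{-1}|r(x)|^{1/2}\le\tau(x)\le C|r(x)|^{1/k}$. The point $p$ is at infinite Kobayashi distance from the points of $D$.
\end{theorem}

Finite type cannot be removed from Theorems~\ref{T1} and~\ref{T2} (Example~2). Whether it is automatic at orbit accumulation points of smoothly bounded domains in $\C^2$ is the Greene-Krantz conjecture, which we do not settle.

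\section{Preliminaries}

\subsection{Plurisubharmonic functions}
For a real $\CC^2$ function $\varphi$ we write
$$
\LL^J\varphi(v)=-d(J^\star d\varphi)(v,Jv),\qquad \DD^J\varphi(v)=d\varphi(v)^2+d\varphi(Jv)^2,
$$
and we omit $J$ when $J=J_{st}$. The Levi form $\LL^J\varphi$ depends continuously on the $2$-jet of $\varphi$ and the $1$-jet of $J$, and
$$
\LL^J(\chi\circ\varphi)=\chi'(\varphi)\LL^J\varphi+\chi''(\varphi)\DD^J\varphi .
$$
A domain $\{r<0\}$ is {\sl $J$-pseudoconvex} at a boundary point if $\LL^Jr(v)\ge0$ there whenever $dr(v)=dr(Jv)=0$. An upper semicontinuous function is {\sl $J$-plurisubharmonic} if it is subharmonic along all $J$-discs. For a $\CC^2$ function this means $\LL^J\varphi\ge0$ \cite[Corollary 1.1]{IR}. Let $\mathbb B$ be the unit ball of $\C^2$. The next statement is due to Chirka; see \cite[Lemma 1.4 and its proof]{IR}.

\smallskip\noindent{\bf Proposition A.} {\it If $J(0)=J_{st}$ and $\|J-J_{st}\|_{\CC^1(\mathbb B)}$ is small enough, then $\log|Z|+|Z|$ is $J$-plurisubharmonic on $\mathbb B$.}

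\subsection{Kobayashi-Royden pseudometric}
We denote by $K_{(M,J)}(q,v)$ the infimum of the $\alpha>0$ for which some $J$-disc satisfies $u(0)=q$ and $\partial_xu(0)=v/\alpha$. This function is upper semicontinuous \cite{Kr} and invariant under biholomorphisms. Integrating it along paths gives the Kobayashi pseudodistance. We use two existence results for discs; see \cite{NW}, \cite[Section 3]{Sik} and \cite[Proposition 1.1]{IR}.

\smallskip\noindent{\bf Proposition B.} {\it $(i)$ Let $J$ be defined near $0\in\C^2$. For all small vectors $v_1,\dots,v_k$ there is a $J$-disc with $u(0)=0$ and $\partial_x^lu(0)=v_l$ for $1\le l\le k$.

$(ii)$ There is a constant $C$ such that $K_{(\mathbb B,J)}(0,v)\le C|v|$ whenever $\|J-J_{st}\|_{\CC^1(\mathbb B)}$ is small enough.}

\smallskip
By the equation $\partial_yu=J(u)\partial_xu$, the $k$-jet of a $J$-disc at $0$ is determined by the vectors $\partial_x^lu(0)$, $l\le k$, and the jet of $J$ at $u(0)$. In view of $(i)$, the type at $p$ depends only on the jets of $r$ and $J$ at $p$.

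\subsection{Model domains}
Put $Z^0=(0,-1)$. Let $P\in\PP_k$ and $a=(a_1,a_2)\in\Omega_P$. Write
$$
P(a_1+z)=P(a_1)+\Re q_a(z)+P_a(z),
$$
where $q_a$ is a holomorphic polynomial vanishing at $0$ and $P_a$ is without harmonic terms. The polynomials $P_a$ and $P$ have the same terms of top degree. Let $\delta=|\rho_P(a)|$, and let $\tau>0$ be the unique number for which $P^a(z):=\delta^{-1}P_a(\tau z)$ belongs to $\PP_k$. The holomorphic automorphism
$$
T_a(z,w)=\big(a_1+\tau z,\ a_2+\delta(w+1)-q_a(\tau z)\big)
$$
of $\C^2$ depends continuously on $a$. It satisfies $T_a(Z^0)=a$ and $\rho_P\circ T_a=\delta\rho_{P^a}$. We define a continuous metric on $\Omega_P$ by
\begin{equation}\label{NP}
N_P(a,V)=|dT_a(Z^0)^{-1}V|=\Big(\frac{|V_1|^2}{\tau^2}+\frac{|V_2+2P_z(a_1)V_1|^2}{\delta^2}\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{compl}
We have $\big|d\log|\rho_P|\big|\le N_P$, and the closed balls of $N_P$ are compact.
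\end{lemma}

\begin{proof}
The inequality holds because $d\rho_P(V)=\Re(V_2+2P_zV_1)$. So $\delta$ stays between two positive constants along paths of bounded length issuing from $Z^0$. The terms of top degree give $\tau\le C\delta^{1/\deg P}$. By (\ref{NP}), first $z$ and then $w$ stay bounded along such paths.
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T4}}

We shrink $U$ and identify it with a ball of $\C^2$, so that $p=0$, $J(0)=J_{st}$ and $dr(0)=\Re dw$. We write $K_\nu=K_{(G^\nu,J_\nu)}$. Subsections 3.1 and 3.2 use only the hypotheses on $G^\nu$, $J_\nu$ and $r_\nu$. These hypotheses pass to subsequences.

\subsection{Scaling}

\begin{definition}
A {\sl scaling with model} $P\in\PP_k$ is a sequence of diffeomorphisms $\Psi_\nu$ of $\C^2$, together with positive numbers $\delta_\nu\to0$, such that on every compact subset of $\C^2$:

$(S1)$ $\Psi_\nu\to0$ and $\|d\Psi_\nu\|=O(\delta_\nu^{1/k})$ uniformly;

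$(S2)$ $\Psi_\nu^*J_\nu\to J_{st}$ in $\CC^1$;

$(S3)$ $\delta_\nu^{-1}r_\nu\circ\Psi_\nu\to\rho_P$ in $\CC^2$.
\end{definition}

\begin{lemma}\label{scal}
Let $x^\nu\in G^\nu$ tend to $p$. After extraction, there is a scaling with $\Psi_\nu(Z^0)=x^\nu$ and $\delta_\nu=|r_\nu(x^\nu)|$.
\end{lemma}

\begin{proof}
{\it Step 1. Normal coordinates.} The map $\frac12(Id-J_\nu(x^\nu)J_{st})$ conjugates $J_{st}$ to $J_\nu(x^\nu)$ and tends to the identity. Composing it with a map $(z,w)\mapsto(z,\alpha_\nu z+\beta_\nu w)$ and a translation, we get affine maps $L_\nu\to Id$ with $L_\nu(0)=x^\nu$, such that after pulling back by $L_\nu$ we have $J_\nu(0)=J_{st}$ and $dr_\nu(0)=\Re dw$. On a fixed neighborhood of $0$, the $(1,0)$-forms of $J_\nu$ are then spanned by
$$
\omega^1=dz+A_{11}d\bar z+A_{12}d\bar w,\qquad \omega^2=dw+A_{21}d\bar z+A_{22}d\bar w,
$$
with $A(0)=0$. We omit the index $\nu$ on $A$.

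Let $2\le j\le k$. Assume that $A_{21}(z,0)=O(|z|^{j-1})$ and that the Taylor expansion of $r_\nu(z,0)+\delta_\nu$ has no harmonic term of degree less than $j$. This holds for $j=2$. Pull back by the shear $(z,w)\mapsto(z,w+\phi(z))$, where $\phi$ is a homogeneous polynomial of degree $j$ in $z,\bar z$. On $\{w=0\}$ the form $\omega^1$ becomes
$$
(1+O(|z|^j))\,dz+O(|z|)\,d\bar z+O(|z|)\,d\bar w,
$$
and $\omega^2$ becomes
$$
dw+O(|z|^{j-1})\,dz+\big(A_{21}(z,0)+\phi_{\bar z}+O(|z|^j)\big)d\bar z+O(|z|)\,d\bar w.
$$
Eliminating $dz$ from the second form, we see that $A_{21}(z,0)$ and $r_\nu(z,0)$ are replaced by
$$
A_{21}(z,0)+\phi_{\bar z}(z)+O(|z|^j)\quad\text{and}\quad r_\nu(z,0)+\Re\phi(z)+O(|z|^{j+1}).
$$
We choose $\phi_{\bar z}$ so as to cancel the terms of degree $j-1$ in the first expression. This determines every coefficient of $\phi$ except that of $z^j$. We use the latter to cancel the harmonic terms of degree $j$ in the second expression.

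Let $\Phi_\nu$ be the composition of $L_\nu$ with the shears for $j=2,\dots,k$. Its coefficients depend continuously on the $(k-1)$-jet of $J_\nu$ and the $k$-jet of $r_\nu$ at $x^\nu$. Hence $\Phi_\nu$ converges to the map $\Phi_\infty$ built in the same way from $(J,r,p)$. Near $0$, the structures $\Phi_\nu^*J_\nu$ converge in $\CC^{k-1}$ and the functions $r_\nu\circ\Phi_\nu$ converge in $\CC^k$. In the new coordinates, $A_{21}(\cdot,0)$ has zero $(k-1)$-jet at $0$, and
\begin{equation}\label{nf}
r_\nu\circ\Phi_\nu=-\delta_\nu+\Re w+Q_\nu(z)+R_\nu(z,w).
\end{equation}
Here $Q_\nu$ is without harmonic terms and of degree at most $k$, $dR_\nu(0)=0$, and $R_\nu(\cdot,0)$ has zero $k$-jet at $0$. Moreover $Q_\nu\to Q_\infty$.

\smallskip
{\it Step 2. $Q_\infty\ne0$.} We work in the coordinates $\Phi_\infty$. By Proposition~B there is a $J$-disc $u=(u_1,u_2)$ with $u(0)=0$, $\partial_xu(0)=(\varepsilon,0)\neq0$ and $\partial_x^lu(0)=0$ for $2\le l\le k$. It satisfies
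$$
\partial_{\bar\zeta}u_2+A_{21}(u)\overline{\partial_\zeta u_1}+A_{22}(u)\overline{\partial_\zeta u_2}=0,
$$
with $A_{21}(u)=O(|u_2|)+o(|\zeta|^{k-1})$ and $A_{22}(u)=O(|\zeta|)$. Suppose that the first nonzero homogeneous term of $u_2$ has degree $l\le k$. Then $\partial_{\bar\zeta}u_2=o(|\zeta|^{l-1})$, so this term is a multiple of $\zeta^l$. This contradicts $\partial_x^lu_2(0)=0$. Thus $u_2=O(|\zeta|^{k+1})$. If $Q_\infty$ were zero we would have $r\circ u=o(|\zeta|^k)$, contrary to the hypothesis on the type.

\smallskip
{\it Step 3. Dilation.} Let $\tau=\tau_\nu>0$ be such that $\delta_\nu^{-1}Q_\nu(\tau z)$ has norm one, and write $\delta=\delta_\nu$. By Step~2,
\begin{equation}\label{tau}
C^{-1}\delta^{1/2}\le\tau\le C\delta^{1/k}.
\end{equation}
For a fixed domain and a fixed structure, this construction attaches a number $\tau(x)$ to each point $x$ near $p$; this is the radius in Theorem~\ref{T4}. After extraction, $\delta^{-1}Q_\nu(\tau z)$ converges to a polynomial $P$ of norm one without harmonic terms. Put
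$$
\Psi_\nu(z,w)=\Phi_\nu(\tau z,\delta(w+1)).
$$
Property $(S1)$ follows from (\ref{tau}).

The coefficients of $\Psi_\nu^*J_\nu$ are $A_{11}$, $(\delta/\tau)A_{12}$, $(\tau/\delta)A_{21}$ and $A_{22}$, evaluated at $(\tau z,\delta(w+1))$. They vanish at $Z^0$, so we only need to estimate their first derivatives. These tend to zero, because $\tau\to0$ and $\delta/\tau\to0$, except possibly for the derivatives $(\tau^2/\delta)\nabla_zA_{21}$. Likewise, $\delta^{-1}R_\nu(\tau z,\delta(w+1))$ vanishes to first order at $Z^0$, and its second derivatives tend to zero except possibly for $(\tau^2/\delta)\nabla_z^2R_\nu$.

Let $B_\nu$ stand for $\nabla_zA_{21}$ or $\nabla_z^2R_\nu$. The functions $B_\nu$ converge in $\CC^{k-2}$ near $0$, so their derivatives of order $k-2$ are equicontinuous. Also, $B_\nu(\cdot,0)$ has zero $(k-2)$-jet at $0$. Hence, on compact sets,
$$
B_\nu(\tau z,\delta(w+1))=o(\tau^{k-2})+O(\delta).
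$$
For $k=2$ this is just equicontinuity. For $k\ge3$ it is Taylor's formula in $z$ together with a Lipschitz bound in $w$. Multiplying by $\tau^2/\delta$ gives $o(\tau^k/\delta)+O(\tau^2)$, which tends to zero by (\ref{tau}). This proves $(S2)$ and $(S3)$.

Finally, pseudoconvexity passes to the limit under $(S2)$ and $(S3)$. The Levi form of $\rho_P$ on the complex tangent vector $(1,-2P_z)$ is $4P_{z\bar z}$, so $P$ is subharmonic.
\end{proof}

\subsection{Barriers and estimates of the metric}
By compactness of $\PP_k$ there is $\kappa>0$ with the following property: for each $P\in\PP_k$ there is $b\in\bar\Delta$ such that $P_{z\bar z}\ge\kappa$ on $\{|z-b|\le\kappa\}$. Let $\mathcal Q$ be the compact set of all such pairs $(P,b)$. For $(P,b)\in\mathcal Q$ and $\varepsilon>0$ we define, on $\Omega_P$,
$$
h=-\log|\rho_P|,\qquad g=6-|z-b|^2-h^2-\varepsilon(\Im w)^2,\qquad S=\{g\ge0\}.
$$
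The set $S$ is compact, $g\le6$, and $g(Z^0)\ge5$.

\begin{lemma}\label{weight}
There are constants $\varepsilon,c>0$ and $0<\eta<1/k$, and a smooth increasing function $\gamma$ on $\R$, depending only on $k$, such that the functions
$$
\psi^t=-|\rho_P|^\eta\exp\big(-\eta\gamma(g-t)\big),\qquad t\in\{0,2\},
$$
satisfy $\LL\psi^t(V)\ge c|V|^2$ on $S$ for every $(P,b)\in\mathcal Q$.
\end{lemma}

\begin{proof}
We have
$$
\LL h(V)=\frac{4P_{z\bar z}|V_1|^2}{|\rho_P|}+\frac{|V_2+2P_zV_1|^2}{\rho_P^2}\ge0 .
$$
Suppose that $\LL h(V)=0$ at a point of $S$, with $V\neq0$. Then $V=V_1(1,-2P_z)$ and $P_{z\bar z}=0$, so $|z-b|>\kappa$. For this vector $\partial h(V)=0$, and
$$
\partial g(V)=-V_1\big(\overline{z-b}+2i\varepsilon(\Im w)P_z\big).
$$
On $S$ we have $|z|\le4$ and $\varepsilon|\Im w|\le\sqrt{6\varepsilon}$. So $\partial g(V)\ne0$ if $\varepsilon$ is small, independently of $(P,b)$. We fix such an $\varepsilon$. Then $\LL h+\DD g$ is positive definite on $S$.

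The set of $(P,b,Z,V)$ with $(P,b)\in\mathcal Q$, $Z\in S$ and $|V|=1$ is compact. Hence there is $\lambda>0$ such that $\LL g+\lambda(\LL h+\DD g)>0$ on this set. Put $\gamma(s)=\lambda^{-2}e^{\lambda(s-6)}$ and $h^t=h+\gamma(g-t)$. Since $\lambda^2\gamma(g-t)\le1$ and $\LL h\geq0$,
$$
\LL h^t=\LL h+\lambda\gamma(g-t)(\LL g+\lambda\DD g)\ge\lambda\gamma(g-t)\big(\LL g+\lambda(\LL h+\DD g)\big)>0 .
$$
Finally $\psi^t=-e^{-\eta h^t}$, so $\LL\psi^t=\eta e^{-\eta h^t}(\LL h^t-\eta\DD h^t)$. This is positive on the same compact set when $\eta$ is small.
\end{proof}

Let $y\in G^\nu\cap U$. Consider a diffeomorphism $\Psi$ of $\C^2$ with $\Psi(Z^0)=y$, and a pair $(P,b)\in\mathcal Q$. We call these data a {\sl good chart at $y$} if

$(a)$ $\Psi(S)\subset G^\nu\cap U$, and $e^{-3}\le r_\nu/r_\nu(y)\le e^3$ on $\Psi(S)$;

$(b)$ for $t\in\{0,2\}$ and every $x\in U$, the function
$$
-|r_\nu|^\eta\exp\big(-\eta\gamma(g\circ\Psi^{-1}-t)\big)-|\cdot-x|^2
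$$
is $J_\nu$-plurisubharmonic on $\Psi(\{g>0\})$.

\begin{lemma}\label{good}
$(i)$ Let $(\Psi_\nu)$ be a scaling with model $P$, and let $(P,b)\in\mathcal Q$. For large $\nu$, $\Psi_\nu$ is a good chart at $\Psi_\nu(Z^0)$.

$(ii)$ There is a ball $B_s=\{|Z|<s\}\subset\subset U$ such that, for large $\nu$, every point of $G^\nu\cap\bar B_s$ has a good chart.
\end{lemma}

\begin{proof}
$(i)$ Condition $(a)$ follows from $(S1)$ and $(S3)$, since $|h|\le\sqrt6$ on $S$. Pull back the function in $(b)$ by $\Psi_\nu$ and divide it by $\delta_\nu^\eta$. The first term converges to $\psi^t$ in $\CC^2(S)$. By $(S2)$, its Levi form for $\Psi_\nu^*J_\nu$ is at least $\frac{3c}4|V|^2$ for large $\nu$. The structures $J_\nu$ are bounded in $\CC^1$, so by $(S1)$ the Levi form of the second term is $O(\delta_\nu^{2/k-\eta})|V|^2$, uniformly in $x$. The total Levi form is therefore at least $\frac c2|V|^2$ for large $\nu$.

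$(ii)$ Otherwise there are $\nu_j\to\infty$ and points $y_j\in G^{\nu_j}$ tending to $p$ which have no good chart. This contradicts Lemma~\ref{scal} and $(i)$.
\end{proof}

\begin{lemma}\label{schwarz}
There is $C_k>0$, depending only on $k$, such that for every scaling, for large $\nu$ and all $V\in\C^2$,
$$
C_k^{-1}|V|\le(\Psi_\nu^*K_\nu)(Z^0,V)\le C_k|V| .
$$
\end{lemma}

\begin{proof}
Fix $\sigma\in(0,1/2)$ such that the closed ball $B$ of center $Z^0$ and radius $2\sigma$ lies in $\{g>4\}$ for all $(P,b)\in\mathcal Q$. The upper bound follows from $(S2)$, $(S3)$ and Proposition~B$(ii)$, applied in $B$. For the lower bound, choose $b$ with $(P,b)\in\mathcal Q$, fix a large $\nu$, and put $x=\Psi_\nu(Z^0)$. We may assume that $|x|<s/4$ and $\Psi_\nu(S)\subset B_s$.

\smallskip
{\it Step 1. A global barrier.} At each $y\in G^\nu\cap\bar B_s$ choose a good chart $\Psi_y$, with associated function $g_y$ and set $S_y$. For $j\in\mathbb Z$, cover the compact set $\bar B_s\cap\{2^{-j-1}\le-r_\nu\le2^{-j}\}$ by finitely many open sets $\Psi_y(\{g_y>4\})$ whose centers $y$ belong to it. Let $Y$ be the set of all these centers. By $(a)$, the family $(\Psi_y(S_y))_{y\in Y}$ is locally finite in $G^\nu\cap U$. Consider the functions
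$$
g_y\circ\Psi_y^{-1}-2\ \text{ on }\Psi_y(S_y)\quad(y\in Y),\qquad g\circ\Psi_\nu^{-1}\ \text{ on }\Psi_\nu(S).
$$
At each point of $G^\nu\cap B_s$, let $\Theta$ be the maximum of those which are defined there. Then $\Theta>2$, whereas each of these functions is at most $0$ on the boundary of its domain. So near any point, $\Theta$ is the maximum of finitely many of them, each defined and larger than $1$ in a full neighborhood of that point. Since $\gamma$ is increasing, $(b)$ shows that
$$
\varphi_0=-|r_\nu|^\eta\exp(-\eta\gamma(\Theta))-|\cdot-x|^2
$$
is a negative, continuous, $J_\nu$-plurisubharmonic function on $G^\nu\cap B_s$. It is less than $-s^2/4$ outside $B_{3s/4}$. Therefore $\varphi=\max(\varphi_0,-s^2/4)$, extended by the constant $-s^2/4$, is negative and $J_\nu$-plurisubharmonic on all of $G^\nu$.

On $\Psi_\nu(B)$ we have $\Theta=g\circ\Psi_\nu^{-1}$, because the other functions are at most $4$. There also $\varphi=\varphi_0$ for large $\nu$. By $(S1)$, $|\Psi_\nu-x|^2=O(\delta_\nu^{2/k})$ on $B$. Together with the proof of Lemma~\ref{good}$(i)$, this shows that for large $\nu$ the function $\delta_\nu^{-\eta}\varphi\circ\Psi_\nu$ is bounded below on $B$ by a constant $-C_1$, and that its Levi form on $B$ is at least $\frac c2|V|^2$. Here $C_1$ depends only on $k$.

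\smallskip
{\it Step 2. A logarithmic pole.} Take affine coordinates $Z'=\ell_\nu(Z-Z^0)$, with $\ell_\nu$ linear and $\ell_\nu\to Id$, in which $\Psi_\nu^*J_\nu$ is standard at the origin. Fix a cut-off function $0\le\chi\le1$ supported in $\{|Z'|<\sigma\}$ and equal to $1$ on $\{|Z'|\le\sigma/2\}$. Let $\pi=\chi(Z')(\log|Z'|+|Z'|)$, viewed on $G^\nu$ through $\Psi_\nu$ and extended by zero. Then $\pi\le0$. By Proposition~A, $\pi$ is plurisubharmonic for $|Z'|<\sigma/2$. Elsewhere in $B$ its Levi form is at least $-C_2|V|^2$, where $C_2$ depends only on $k$. With $C_3=2C_2/c$, the function
$$
\varphi_1=\pi+C_3\delta_\nu^{-\eta}\varphi
$$
is negative and $J_\nu$-plurisubharmonic on $G^\nu$.

Let $u$ be a $J_\nu$-disc in $G^\nu$ with $u(0)=x$ and $\partial_xu(0)=d\Psi_\nu(Z^0)V\ne0$. The function $\varphi_1\circ u-\log|\zeta|$ is subharmonic on $\Delta\setminus\{0\}$ and bounded above near $0$. Its upper limits on $\partial\Delta$ are nonpositive, so it is nonpositive. Letting $\zeta\to0$ along the real axis, we get $\log|\ell_\nu V|\le C_1C_3$. This gives the lower bound.
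\end{proof}

\begin{proposition}\label{metric}
Let $(\Psi_\nu)$ be a scaling with model $P$, and let $E\subset\Omega_P$ be compact. For large $\nu$ we have $C_k^{-1}N_P\le\Psi_\nu^*K_\nu\le C_kN_P$ at all points of $E$.
\end{proposition}

\begin{proof}
Otherwise, along a subsequence, the estimate fails at points $a_\nu\to a\in E$. The maps $\Psi_\nu\circ T_{a_\nu}$ and the numbers $\delta_\nu|\rho_P(a_\nu)|$ form a scaling with model $P^a$. By (\ref{NP}), Lemma~\ref{schwarz} for this scaling is the desired estimate at $a_\nu$, a contradiction.
\end{proof}

\noindent{\it Proof of Theorem~\ref{T4}.} Take $G^\nu=D$, $J_\nu=J$ and $r_\nu=r$. It suffices to check the estimate along a subsequence of any sequence $x^\nu\to p$. We use the scaling of Lemma~\ref{scal} and write $v=d\Psi_\nu(Z^0)V=dL_\nu(\tau V_1,\delta V_2)$. Then
$$
|dr(v)|+|dr(Jv)|=\delta(|\Re V_2|+|\Im V_2|),
$$
and $|v|/\tau$ is comparable to $|V_1|+(\delta/\tau)|V_2|$. So the middle term of the estimate is comparable to $|V|$, and Lemma~\ref{schwarz} applies. The bounds on $\tau$ are (\ref{tau}).

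Now fix a small ball around $p$ and a number $\varepsilon>0$. Consider a path in $D$ joining the boundary of this ball, within the ball, to a point $x$ very close to $p$. If $|r|\le\varepsilon$ along it, its length is at least $c'\varepsilon^{-1/k}$, with $c'>0$ independent of $\varepsilon$. Otherwise its length is at least $C^{-1}\log(\varepsilon/|r(x)|)$. As $\varepsilon$ is arbitrary, $p$ is at infinite distance. \qed

\subsection{Convergence of the rescaled maps}

\begin{proposition}\label{conv}
Under the hypotheses of Theorem~\ref{T1}, let $(\Psi_\nu)$ be a scaling with model $P$ such that $\Psi_\nu(Z^0)=f^\nu(x^0)$. Then a subsequence of $F^\nu=\Psi_\nu^{-1}\circ f^\nu$ converges, uniformly on compact sets, to a biholomorphism $F:X\to\Omega_P$.
\end{proposition}

\begin{proof}
Let $X_R$ be the open Kobayashi ball of center $x^0$ and radius $R$. These balls exhaust $X$, since $X$ is connected. Let $E$ be the closed $N_P$-ball of center $Z^0$ and radius $C_kR+1$; it is compact by Lemma~\ref{compl}. For large $\nu$, Proposition~\ref{metric} holds on $E$. The map $f^\nu$ preserves Kobayashi lengths, so it sends any path of length less than $R$ issuing from $x^0$ into $\Psi_\nu(E)$. Thus $F^\nu$ is defined on $X_R$, maps it into $E$, and satisfies there
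\begin{equation}\label{bilip}
C_k^{-1}K_{(X,I)}\le(F^\nu)^*N_P\le C_kK_{(X,I)} .
\end{equation}
Using a single value of $\nu$, we see that $X_R$ is relatively compact in $X$, and that $K_{(X,I)}$ is comparable on $X_R$ to a Riemannian metric of $X$. By Proposition~\ref{metric} again, $(F^\nu)^{-1}$ maps the open $N_P$-ball of radius $R/C_k$ into $X_R$.

By (\ref{bilip}) and Ascoli's theorem, a subsequence of $F^\nu$ and of $(F^\nu)^{-1}$ converges to locally Lipschitz maps $F:X\to\Omega_P$ and $\tilde F:\Omega_P\to X$. These are inverse to each other. In the equation
$$
dF^\nu\circ I=(\Psi_\nu^*J_\nu)(F^\nu)\circ dF^\nu,
$$
the differentials converge weakly and the coefficients converge locally uniformly. Hence $dF\circ I=J_{st}\circ dF$ almost everywhere. The components of $F$ are thus annihilated by the overdetermined elliptic operator $\bar\partial_I$, so they are smooth. Since $\tilde F$ is locally Lipschitz, $dF$ is invertible everywhere.
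\end{proof}

\noindent{\it Proof of Theorem~\ref{T1}.} The direct statement follows from Lemma~\ref{scal}, with $x^\nu=f^\nu(x^0)$, and Proposition~\ref{conv}.

Conversely, let $P\in\PP_k$ have degree $d$, and let $H$ be its homogeneous part of degree $d$. Take $X=\Omega_P$, $x^0=Z^0$, $J_\nu=J_{st}$ and $f^\nu(z,w)=(z/\nu,w/\nu^d)$. The functions $r_\nu=\Re w+\nu^{-d}P(\nu z)$ converge to $\Re w+H(z)$, which defines a domain of type $d$ at the origin. All the hypotheses hold. \qed

\smallskip
In this last situation the maps $\Psi_\nu=f^\nu$ form a scaling with model $P$. Proposition~\ref{metric} therefore gives
\begin{equation}\label{modelK}
C_k^{-1}N_P\le K_{\Omega_P}\le C_kN_P\quad\text{on }\Omega_P .
\end{equation}

\section{Proof of Theorems~\ref{T2} and~\ref{T3}}

We use two results from the integrable theory. The first is Catlin's Newlander-Nirenberg theorem with boundary \cite{Ca1}. The second is due to Berteloot \cite{Be} for domains in $\C^2$, and to Seshadri and Verma \cite[Theorem 1.1]{SV} in general.

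\smallskip\noindent{\bf Proposition C.} {\it Let $D$ be a domain in $(M,J)$ whose boundary is smooth and $J$-pseudoconvex near $p$. If $J$ is integrable on $D$, then there is a smooth diffeomorphism from a neighborhood $W$ of $p$ onto an open subset of $\C^2$ which is holomorphic on $D\cap W$.}

\smallskip\noindent{\bf Proposition D.} {\it Let $D$ be a domain in a complex surface, with an automorphism orbit accumulating at a point near which $\partial D$ is smooth, pseudoconvex and of finite type. Then $D$ is biholomorphic to $\Omega_H$, where $H$ is a nonzero homogeneous subharmonic polynomial without harmonic terms.}

\smallskip\noindent{\it Proof of Theorem~\ref{T2}.} Theorem~\ref{T1}, with $X=G^\nu=D$ and $J_\nu=J$, shows that $J$ is integrable on $D$. Let $\phi:W\to\C^2$ be given by Proposition~C. The structures $J$ on $D$ and $\phi^*J_{st}$ on $W$ agree on $D\cap W$. Together they make $D\cup W$ a complex surface. The new structure coincides with $J$ to infinite order along $\partial D\cap W$. So for this structure the boundary is pseudoconvex near $p$ and of finite type at $p$. In a complex surface, finite type is an open condition on the boundary. Hence Proposition~D applies. \qed

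\smallskip
Let $H$ be as in Theorem~\ref{T2}. Its degree is even, say $2m$, because $H_{z\bar z}$ is nonzero, homogeneous and nonnegative. We call a holomorphic vector field {\sl complete} if its flow is defined for all real times. The next lemma is a consequence of the known description of $\Aut(\Omega_H)$ (see \cite{BP2,Oe}). We give a direct proof, using the grading argument of \cite{KMO}.

\begin{lemma}\label{fields}
Suppose that $H$ is not a multiple of $|z|^{2m}$. For every complete holomorphic vector field $\xi$ on $\Omega_H$, the function $s\mapsto K_{\Omega_H}((0,-e^s),\xi)$ is bounded for $s\ge0$.
\end{lemma}

\begin{proof}
Note that $m\ge2$. By (\ref{modelK}), $\Omega_H$ is hyperbolic, so its complete fields form a finite dimensional real Lie algebra $\gg$ \cite{Ko}. This algebra contains $\mathcal T=i\partial_w$ and $\mathcal E=z\partial_z+2mw\partial_w$. Since $[\mathcal E,\mathcal T]=-2m\mathcal T$, the operator $\ad\mathcal T$ is nilpotent on $\gg$. So the coefficients of any $\xi\in\gg$ are polynomials in $w$ whose coefficients are entire functions of $z$.

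Give $z$ the weight $1$ and $w$ the weight $2m$. Monomial fields are eigenvectors of $\ad\mathcal E$, the eigenvalue being their weight. Since $\xi$ is annihilated by a polynomial in $\ad\mathcal E$, it involves finitely many weights. Thus $\xi$ is polynomial and its homogeneous components $\xi_\mu$ belong to $\gg$. We write $\gg=\bigoplus\gg_\mu$. Completeness forces $\xi=\xi^1\partial_z+\xi^2\partial_w$ to be tangent to the boundary:
\begin{equation}\label{tang}
\Re\xi^2+2\Re(\xi^1H_z)=0\quad\text{when }\Re w=-H(z).
\end{equation}
The dilations $\Lambda_s(z,w)=(e^{s/2m}z,e^sw)$ are automorphisms, so
$$
K_{\Omega_H}((0,-e^s),\xi)=K_{\Omega_H}\Big(Z^0,\sum_\mu e^{\mu s/2m}\xi_\mu\Big).
$$
It therefore suffices to prove that $\gg_\mu=0$ for $\mu>0$.

\smallskip
{\it Weight $0$.} Let $\xi=\alpha z\partial_z+(\beta w+\beta'z^{2m})\partial_w\in\gg_0$. In (\ref{tang}), the terms in $\Im w$ show that $\beta$ is real, and the harmonic terms show that $\beta'=0$. Subtracting a real multiple of $\mathcal E$, we may assume that $\beta=0$. Then $\alpha j+\bar\alpha l=0$ for each monomial $z^j\bar z^l$ of $H$. One of these has $j\neq l$, so $\alpha=0$. Thus $\gg_0=\R\mathcal E$.

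\smallskip
{\it Fields independent of $w$.} Let $\xi=\alpha z^{\mu+1}\partial_z+\beta z^{\mu+2m}\partial_w$ be a nonzero element of $\gg_\mu$. If $\alpha=0$, then (\ref{tang}) gives $\mu=-2m$. If $\alpha\ne0$, then $\alpha z^{\mu+1}\partial_z$ is complete on $\C$, so $\mu\in\{-1,0\}$; the value $0$ has just been excluded.

Applying $\ad\mathcal T$ repeatedly to a nonzero homogeneous field, we reach a nonzero field independent of $w$. Hence every weight is congruent to $0$ or $-1$ modulo $2m$. Moreover, if a positive weight occurs, there is a field $\xi$ of weight $2m$ or $2m-1$ with $[\mathcal T,\xi]\ne0$. We exclude both cases.

\smallskip
{\it Weight $2m$.} After multiplying $\xi$ by a real number we have $[\mathcal T,\xi]=-2\mathcal E$, so
$$
\xi=(2izw+\alpha z^{2m+1})\partial_z+(2imw^2+\beta z^{4m})\partial_w .
$$
Write $H=|z|^{2m}q(\theta)$, where $\theta=\arg z$ and $q$ is a trigonometric polynomial of degree $n$, with $0<n\le2m-2$. Condition (\ref{tang}) at $w=-H(z)$ reads
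$$
2qq'=\Re\big(\alpha e^{2im\theta}(2mq-iq')\big)+\Re(\beta e^{4im\theta}).
$$
We have $2n<2m+n<4m$. The frequency $4m$ gives $\beta=0$, and then the frequency $2m+n$ gives $\alpha=0$. Hence $q$ is constant, a contradiction.

\smallskip
{\it Weight $2m-1$.} Here $[\mathcal T,\xi]=\alpha\partial_z+\beta z^{2m-1}\partial_w$ with $\alpha\ne0$. Replace $w$ by $w-\beta z^{2m}/(2m\alpha)$. This preserves the weights, turns $[\mathcal T,\xi]$ into $\alpha\partial_z$, and replaces $H$ by a nonzero homogeneous polynomial $\tilde H$. The field $[\alpha\partial_z,\xi]$ has weight $2m-2$, so it vanishes. Thus $\xi$ is independent of $z$, that is, $\xi=\alpha'w\partial_z$ with $\alpha'\neq0$. Tangency gives $\Re(\alpha'w\tilde H_z)=0$ whenever $\Re w=-\tilde H$. Hence $\tilde H_z=0$ wherever $\tilde H\ne0$, which is impossible.
\end{proof}

\noindent{\it Proof of Theorem~\ref{T3}.} Let $r$ be a global defining function of $D$, and fix a Riemannian metric on $M$. By Theorem~\ref{T4} and the compactness of $\partial D$, in a collar of the boundary we have
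\begin{equation}\label{collar}
C^{-1}\Big(|v|+\frac{|dr(v)|}{|r|}\Big)\le K_{(D,J)}(\cdot,v)\le C\frac{|v|}{|r|}.
\end{equation}

$(i)$ By Theorem~\ref{T2} there is a biholomorphism $\Phi:\Omega_H\to D$, and we may assume that $H\in\PP_{2m}$ has degree $2m$. Put $x_t=\Phi(0,-e^t)$ for $t\geq0$. By (\ref{modelK}) and Lemma~\ref{compl}, the Kobayashi distance from $x_0$ to $x_t$ is at least $t/C$. Integrating the upper bound in (\ref{collar}) along the gradient lines of $r$, we see that this distance is at most $C(1+|\log|r(x_t)||)$. Since $r$ is bounded, there is $\alpha>0$ such that $e^{\alpha t}|r(x_t)|\to0$ as $t\to\infty$. Let $t_\nu$ be a point where this function attains its maximum on $[\nu,\infty)$. Then
\begin{equation}\label{decay}
|r(x_{t_\nu+s})|\le e^{-\alpha s}|r(x_{t_\nu})|\qquad(s\ge0).
\end{equation}

After extraction, $x_{t_\nu}$ tends to a point $p\in\partial D$. Apply Lemma~\ref{scal} and Proposition~\ref{conv} at $p$ to the maps $f^\nu=\Phi\circ\Lambda_{t_\nu}:\Omega_H\to D$, with $x^0=Z^0$. We obtain a biholomorphism $F$ from $\Omega_H$ onto some $\Omega_P$. By $(S3)$ and (\ref{decay}),
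$$
|\rho_P(F(0,-e^s))|\le e^{-\alpha s}\qquad(s\ge0).
$$
The field $\xi=F^*(i\partial_w)$ is complete on $\Omega_H$. By (\ref{NP}) and (\ref{modelK}),
$$
K_{\Omega_H}((0,-e^s),\xi)=K_{\Omega_P}(F(0,-e^s),i\partial_w)\ge C^{-1}e^{\alpha s}.
$$
Lemma~\ref{fields} now forces $H=|z|^{2m}$. A Cayley transform maps this model onto $E_m$.

$(ii)$ We first claim that $K_{(D,J)}(\cdot,v)\ge c|v|$ on $D$ for some $c>0$. Otherwise Brody's reparametrization gives $J$-holomorphic maps $u_j:R_j\Delta\to D$, with $R_j\to\infty$, converging in $\CC^1$ on compact sets to a nonconstant curve $u:\C\to\bar D$. The Kobayashi norm of $du_j$ tends to zero on compact sets. By (\ref{collar}), $du$ vanishes on the preimage of a neighborhood of $\partial D$. If $u$ met $\partial D$, the set $u^{-1}(\partial D)$ would be open and closed, and $u$ would be constant. So $u(\C)\subset D$, contrary to the hypothesis.

Together with (\ref{collar}), the claim shows that closed Kobayashi balls are compact. By $(i)$, all orbits are relatively compact in $D$. Automorphisms are isometries, so by Ascoli's theorem any sequence of automorphisms has a subsequence which converges together with the inverses. The limits are locally Lipschitz, mutually inverse and $J$-holomorphic. They are smooth by elliptic regularity. \qed

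\section{Examples}

\noindent{\bf Example 1.} {\it For $k=2$, convergence in $\CC^1$ cannot be replaced by convergence in all the spaces $\CC^\alpha$, $\alpha<1$.} Let
$$
\beta(z)=-\frac{|z|^2}{1+|z|^2},\qquad X=\{\Re w+|z|^2+\beta(z)<0\}.
$$
The function $|z|^2+\beta=|z|^4/(1+|z|^2)$ is subharmonic. The domain $X$ lies in $\{\Re w+|z|^2<1\}$, so it is biholomorphic to a bounded domain. For $t>0$, the map $f_t(z,w)=(tz,t^2(w+\beta(z)))$ sends $X$ onto the fixed domain $\{\Re w+|z|^2<0\}$, and $f_t(Z^0)\to0$ as $t\to0$. The direct image of $J_{st}$ has the $(1,0)$-forms $dz$ and $dw-t\beta_{\bar z}(z/t)d\bar z$. It is bounded in $\CC^1$ and tends to $J_{st}$ in $\CC^\alpha$ for all $\alpha<1$. The image domain is pseudoconvex for this structure, since $X$ is pseudoconvex.

However, $X$ is not biholomorphic to the ball. Otherwise there would be automorphisms of $X$ sending $Z^0$ to $(0,-\nu^{-4})$. Proposition~\ref{conv}, with $k=4$ and $\Psi_\nu(z,w)=(z/\nu,w/\nu^4)$, would then show that the ball is biholomorphic to $E_2$, which is false.

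\smallskip\noindent{\bf Example 2.} {\it Without finite type, the structure need not be integrable.} On $\{|z|<2\}\times\C$, let $J$ have the $(1,0)$-forms $dz$ and $\omega=dw+\frac12\bar z\,d\bar w$. The form $d\omega=\frac12d\bar z\wedge d\bar w$ has a nonzero $(0,2)$ part, so $J$ is nowhere integrable. Near the origin, the boundary of $D=\{|z|<1,\ \Re w<0\}$ is foliated by the $J$-discs $\{w=\mathrm{const}\}$, so it is $J$-pseudoconvex. The maps $(z,w)\mapsto(z,tw)$, $t>0$, are automorphisms of $(D,J)$, and the orbit of $Z^0$ accumulates at the origin.

\smallskip\noindent{\bf Example 3.} {\it Theorem~\ref{T3}$(ii)$ fails without the condition on entire curves.} McMullen \cite{Mc} constructed a K3 surface $\Sigma$ with an automorphism $f$ of positive entropy which acts on an invariant bidisc by $(z_1,z_2)\mapsto(\lambda_1z_1,\lambda_2z_2)$, where $|\lambda_1|=|\lambda_2|=1$. Write $z_j=\exp(c_j+s_j+i\theta_j)$, with constants $c_j$ such that $\{|s|\le3\}$ lies in the bidisc. Put
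$$
M=\Sigma\setminus\{|s|\le1/2\},\qquad D=\Sigma\setminus\{|s|\le1\}.
$$
The map $\iota(s,\theta_1,\theta_2)=(s/|s|^2,\theta_1,-\theta_2)$ preserves the orientation. Define $J=\iota^*J_{st}$ on $\{1/2<|s|\le3/2\}$, and keep the structure of $\Sigma$ outside $\{|s|<2\}$.

A structure invariant under the translations in $\theta$ is a map from the $s$-plane to the space of positively oriented linear complex structures on $\R^4$. This space has the homotopy type of $S^2$, so it is simply connected. Hence $J$ extends smoothly and invariantly across $\{3/2\le|s|\le2\}$. Near $\partial D$, the map $\iota$ identifies $(D,J)$ with the tube $\{|s|<1\}$. Thus $D$ is relatively compact in $M$ and strictly $J$-pseudoconvex. Its Euler characteristic is $24$, so it is not an $E_m$.

The map $f$ is an automorphism of $(D,J)$. If $\Aut(D,J)$ were compact, the iterates of $f$ would be equicontinuous on $\Sigma\setminus\{|s|<2\}$. They are rotations on $\{|s|\leq 3\}$, so they would be equicontinuous on $\Sigma$. This contradicts the positivity of the entropy.

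\end{document}
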